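\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathrm{O}}

\title{The Poisson law for a random lattice in a genus via the Siegel--Weil formula}
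\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Let $L$ be a random lattice, for Siegel's measure, in the genus of an integral symmetric or alternating form, and assume that the least rank of the form modulo a prime tends to infinity. We prove that the vectors of $L$, taken up to sign, are asymptotically a Poisson process, uniformly in the determinant and the signature. We also prove a central limit theorem for sets of subexponential size. This gives the asymptotic law of the minimum of a random unimodular lattice, of the Buser--Sarnak invariant of a random principally polarized abelian variety, and of the spectral gap of a random Narain theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The study of random lattices begins with Siegel's mean value theorem of 1945 \cite{Sie}. Let $L\subseteq\R^n$ be distributed according to the invariant probability measure on $\SL(n,\R)/\SL(n,\Z)$. Siegel for $k=1$, and Rogers \cite{Rog1} for all $k<n$, showed that
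\begin{equation}\label{eq:rogers}
\E\sum_{\substack{v_1,\dots,v_k\in L\\ \text{independent}}}F(v_1,\dots,v_k)=\int_{(\R^n)^k}F(X)\,dX .
\end{equation}
Rogers \cite{Rog2} went on to prove the basic limit theorem of the subject: if $A=-A$ is a Borel set of fixed volume $V$, the number of pairs $\pm v$ of non-zero vectors of $L$ in $A$ converges, as $n\to\infty$, to a Poisson variable of mean $V/2$. S\"odergren \cite{Sod} obtained the joint law of the short vectors, Kim \cite{Kim} let $V$ grow by using a sieve of Schmidt \cite{Sch}, and Str\"ombergsson and S\"odergren \cite{SS} proved a central limit theorem for $V=e^{o(n)}$.

Many lattices of interest carry an integral bilinear form. Examples are the even unimodular lattices, the period lattices of polarized abelian varieties and the Narain lattices of conformal field theory. Each genus of such lattices has its own natural probability measure, but it is a null set in $\SL(n,\R)/\SL(n,\Z)$, so the results above do not apply to it.

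Earlier work on these families in large dimension rests on the first two moments. For positive definite forms, the first moment gives the Conway--Thompson theorem \cite[Chapter~II]{MH}, which van Woerden \cite{vW} extended to essentially all genera. By bounding a variance, Sardari \cite{Sar} located the minimum of a random unimodular lattice of even rank $n$ in a window of width $O(\log n)$ near $n/2\pi e$. For symplectic lattices, the first moment is due to Buser and Sarnak \cite{BS}, and the second was studied by Athreya and Konstantoulas \cite{AK} and by Kelmer and Yu \cite{KY}. Recently, Holm and Kim \cite{HK} made the second moment explicit, deduced the asymptotic length of the shortest vector, and asked for the higher moments. For Narain lattices, Afkhami-Jeddi, Cohn, Hartman and Tajdini \cite{ACHT} bounded the typical spectral gap from below, and Collier and Maloney \cite{CM} studied the two-point function. To our knowledge, the analogue of Rogers' limit theorem was open in all these cases.

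We prove it here for all of them at once. Let $\Lambda$ be a lattice of rank $n$ with a non-degenerate integral form, symmetric or alternating, and put
\begin{equation}\label{eq:rho}
\rho=\min_{p\ \mathrm{prime}}\ \big(\text{rank of the form on }\Lambda/p\Lambda\big).
\end{equation}
Thus $\rho$ is the number of elementary divisors of a Gram matrix which equal $1$, and $\rho=n$ if $\Lambda$ is unimodular. Let $L\subseteq\R^n$ be a random lattice in the genus of $\Lambda$, scaled to covolume $1$, and let $N(A)$ be the number of pairs $\pm v$ in $L\cap A$. In the alternating case, let $m$ be Lebesgue measure. In the symmetric case, $L$ lies on the quadrics $Q=t$, $t\in\Z$, of a quadratic form $Q$, and we let $m=\sum_{t\in\Z}\delta(Q(x)-t)\,dx$.

Our main result is Theorem \ref{thm:poisson}. For disjoint Borel sets $A_j=-A_j$ not containing $0$, it bounds the total variation distance by
\begin{equation}\label{eq:main}
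d_{\mathrm{TV}}\Big(\big(N(A_j)\big)_{1\le j\le h},\ \bigotimes_{j=1}^h\mathrm{Poisson}\big(\tfrac12m(A_j)\big)\Big)\le Ce^{-c\sqrt\rho},
\end{equation}
provided that $\sum_jm(A_j)$ and $\log h$ are at most $c\sqrt\rho$. The constants are absolute. The shape of the sets is arbitrary, except that in the symmetric case they must lie in the ball of radius $e^n$. Theorem \ref{thm:clt} is the corresponding central limit theorem, for sets of measure $e^{o(\rho)}$. As an example, for a random even unimodular lattice of rank $n$ we obtain, uniformly in $x\in2\Z$,
\begin{equation}
\PP(\min L>x)=\exp\Big(-\frac{e^{\pi e(x-x_n)}}{1-e^{-2\pi e}}\Big)+o(1),\qquad x_n=\frac{n-2+\log(n/\pi)}{2\pi e}.
\end{equation}

The difficulty is that \eqref{eq:rogers} has no analogue with a product measure. A tuple of vectors of $L$ has an integral Gram matrix, so for $k\ge2$ the $k$-th correlation measure is singular with respect to $m^{\otimes k}$. We show that the two measures nevertheless almost agree on every product set. The Siegel--Weil formula \cite{Wei} expresses the difference through the oscillator representation of the other member of a dual pair, that is, through integrals with quadratic phases. We estimate these by combining the restriction argument of Tomas and Strichartz \cite{Tom,Str} with the sharp Hausdorff--Young inequality of Babenko and Beckner \cite{Bab,Bec}, whose constant is exponentially small in $n$.

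Section \ref{sec:SW} recalls the Siegel--Weil formula, and Section \ref{sec:fourier} contains the Fourier estimates. Independent tuples are counted in Section \ref{sec:indep}, and tuples with one linear relation in Section \ref{sec:dep}. The two limit theorems are proved in Section \ref{sec:limit}. We then specialize to positive definite genera in Section \ref{sec:def}, to symplectic lattices in Section \ref{sec:sp} and to Narain lattices in Section \ref{sec:narain}. Appendix \ref{app:moments} derives from Weil's theorem the higher moment formula asked for in \cite{HK}, and Appendix \ref{app:comments} discusses the hypotheses.

Throughout, $\e(t)=e^{2\pi it}$. The letters $c$ and $C$ denote positive absolute constants, which may change from one statement to the next. In all estimates we assume that $\rho$, and hence $n$, exceeds a suitable absolute constant.

\section{Genera of lattices and the Siegel--Weil formula}\label{sec:SW}

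We speak of the \emph{orthogonal case} if the form on $\Lambda$ is symmetric, and of the \emph{symplectic case} if it is alternating. Let $\Delta$ be the absolute value of the Gram determinant of $\Lambda$, and put $\gamma=\Delta^{1/n}\ge1$. Let $W=\R^n$, $n\geq 3$, with its Euclidean norm and Lebesgue measure. Put
\[
B_0(x,y)=x^tJy,\qquad B=\gamma B_0 .
\]
Here $J$ is the standard alternating matrix in the symplectic case. In the orthogonal case, $J$ is diagonal with entries $\pm1$ and has the signature of $\Lambda$.

Let $\G$ be the isometry group of $(W,B)$. The \emph{genus} of $\Lambda$ is the set of lattices $L\subseteq W$ on which $B$ is integral and such that $L\otimes\Z_p$ is isometric to $\Lambda\otimes\Z_p$ for all primes $p$. These lattices have covolume $1$. They form finitely many orbits $\G/\mathrm{Aut}(L_i)$, and one Haar measure on $\G$ gives a finite measure on the union of the orbits. We normalize it to a probability measure $\PP$. If $B$ is definite, each class has weight proportional to $|\mathrm{Aut}(L_i)|^{-1}$.

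In the orthogonal case, put $\eta=2$ if $\Lambda$ is even and $\eta=1$ if $\Lambda$ is odd, and let $Q(x)=B(x,x)/\eta$. Let $m_t$ be the surface measure on $\{Q=t\}\setminus\{0\}$ divided by $|\nabla Q|$, and put $m=\sum_{t\in\Z}m_t$. In the symplectic case, $m$ is Lebesgue measure. In both cases $m$ is a Radon measure without atoms.

For $k\ge1$, let $q\colon W^k\to\R^d$ be the \emph{Gram map}. Its coordinates are the $B(x_i,x_j)$ with $i<j$, together with the $Q(x_i)$ in the orthogonal case. We have $d\le k^2$ and $q(L^k)\subseteq\Z^d$. Define a measure $\mu_k$ on $W^k$ by
\[
\mu_k(F)=\E\sum_{\substack{v_1,\dots,v_k\in L\\ \text{linearly independent}}}F(v_1,\dots,v_k).
\]
For $\beta\in\Q^d$, let $\mathcal G(\beta)$ be the mean value of the periodic function $X\mapsto\e(\beta\cdot q(X))$ on $\Lambda^k$. For $T\in\Z^d$, put
\[
\mathfrak S(T)=\sum_{\beta\in\Q^d/\Z^d}\mathcal G(\beta)\,\e(-\beta\cdot T).
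\]

\begin{theorem}[Siegel, Weil]\label{thm:SW}
Assume $n>2k+2$ in the orthogonal case and $n>2k-2$ in the symplectic case. Let $F$ be a Schwartz function on $W^k$. Then the image of $F\,dX$ under $q$ has a continuous density $D_F$, and
\begin{equation}\label{eq:SW}
\mu_k(F)=\sum_{\beta\in\Q^d}\mathcal G(-\beta)\int_{W^k}F(X)\,\e(\beta\cdot q(X))\,dX=\sum_{T\in\Z^d}\mathfrak S(T)D_F(T).
\end{equation}
All the series converge absolutely.
\end{theorem}

\begin{proof}
This is the part of maximal rank of the Siegel--Weil formula \cite[Th\'eor\`emes~2 and~5]{Wei}, for the product of $F$ with the characteristic function of $(\Lambda\otimes\widehat\Z)^k$.
\end{proof}

The rank condition enters the proofs through the next lemma.

\begin{lemma}\label{lem:series}
If $16k^2\le\rho$, then $|\mathfrak S(T)-1|\le2^{-\rho/4}$ for all $T\in\Z^d$.
\end{lemma}

\begin{proof}
The polar form of $\beta\cdot q$ is $(X,H)\mapsto\sum_{i,j}\tilde\beta_{ij}B(x_i,h_j)$. The entries of $\tilde\beta$ are the coordinates of $\beta$ up to sign, except on the diagonal, where they are zero in the symplectic case and doubled if $\Lambda$ is odd. Let $D$ be their least common denominator.

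By Weyl differencing, $|\mathcal G(\beta)|^2$ is at most the inverse of the index in $\Lambda^k$ of the subgroup
\[
\Big\{H:\ \sum_j\tilde\beta_{ij}B(x,h_j)\in\Z\ \text{ for all }i\text{ and all }x\in\Lambda\Big\}.
\]
Suppose that $p^v$ divides the denominator of $\tilde\beta_{ij}$. Letting only $h_j$ vary, and using that $\rho$ elementary divisors of $\Lambda$ equal $1$, we see that $p^{v\rho}$ divides this index. Hence $|\mathcal G(\beta)|\le D^{-\rho/2}$.

If $D=1$ and $\beta\notin\Z^d$, then $\Lambda$ is odd and $\e(\beta\cdot q(X))$ is the product of the $(-1)^{Q(x_i)}$ over a non-empty set of indices. This is a non-trivial character of $\Lambda^k$, so $\mathcal G(\beta)=0$. Each $D\ge2$ comes from at most $(2D)^d\le D^{\rho/8}$ classes $\beta$. Therefore $|\mathfrak S(T)-1|\le\sum_{D\ge2}D^{-3\rho/8}\le2^{-\rho/4}$.
\end{proof}

For $F\in C_c^\infty(W^k)$, put $\sigma_k(F)=\sum_{T\in\Z^d}D_F(T)$. If $F\ge0$ and $16k^2\le\rho$, we get
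\begin{equation}\label{eq:musigma}
|\mu_k(F)-\sigma_k(F)|\le2^{-\rho/4}\sigma_k(F).
\end{equation}
In particular $\mu_1\le2\sigma_1=2m$. So a set which is null for $m$ almost surely contains no non-zero vector of $L$.

Let $K_M(t)=\sum_{|j|<M}(1-|j|/M)\,\e(jt)\ge0$ be the Fej\'er kernel. Since $D_F$ is continuous with compact support, Fej\'er's theorem gives
\begin{equation}\label{eq:fejer}
\sigma_k(F)=\lim_{M\to\infty}\int_{W^k}F(X)\prod_{\alpha=1}^dK_M(q_\alpha(X))\,dX .
\end{equation}
Put $w_M=K_M\circ Q$ in the orthogonal case and $w_M=1$ in the symplectic case. Then $\int fw_M\to m(f)$ for all $f\in C_c^\infty(W)$.

\section{Fourier transform of a function dominated by \texorpdfstring{$w_M$}{wM}}\label{sec:fourier}

We write $\hat u(\xi)=\int u(x)\e(-x\cdot\xi)\,dx$. All norms are taken with respect to Lebesgue measure, and all estimates are uniform in $M$. We use Babenko's inequality \cite{Bab,Bec}:
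\begin{equation}\label{eq:babenko}
\|\hat u\|_4^4\le(16/27)^{n/2}\,\|u\|_{4/3}^4 .
\end{equation}
The first lemma is the argument of \cite{Tom,Str}, applied to all the quadrics $Q=t$ together.

\begin{lemma}\label{lem:TT}
Let $1\le p\le2$ be such that $\kappa=n(\frac1p-\frac12)\ge2$, and let $N\ge1$ be an integer. For all $u\in L^1\cap L^2$,
\[
\int_W|\hat u|^2w_M\le3N\|u\|_2^2+2N^{1-\kappa}\|u\|_p^2 .
\]
\end{lemma}

\begin{proof}
In the symplectic case this follows from Plancherel's theorem. In the orthogonal case, let $T_j$ be the Fourier multiplier with symbol $\e(jQ)$. The left side is at most $\sum_{j\in\Z}|\langle T_ju,u\rangle|$. The operator $T_j$ is unitary. For $j\neq0$ it is the convolution with a function of constant modulus $|2j\gamma/\eta|^{-n/2}\le|j|^{-n/2}$. By the Riesz--Thorin theorem, $|\langle T_ju,u\rangle|\le|j|^{-\kappa}\|u\|_p^2$. We use this bound for $|j|>N$, and unitarity for $|j|\le N$.
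\end{proof}

\begin{definition}
Let $V\ge1$. A function $\varphi\in C_c^\infty(W)$ is \emph{$V$-bounded} if $\|\varphi\|_1\le V$ and $|\varphi|\le w_M$ for some $M$.
\end{definition}

This property is preserved under multiplication by a smooth function of modulus at most $1$. By H\"older's inequality, it implies
\begin{equation}\label{eq:holder}
\Big|\int_W\varphi H\Big|^t\le V^{t-1}\int_W|H|^tw_M\qquad(t\ge1).
\end{equation}
We put $s=2n/(n-4)$. We may assume $n\ge20$, so that $s\le5/2$ and $s-2\le10/n$.

\begin{proposition}\label{prop:norms}
If $\varphi$ is $V$-bounded, then $\|\hat\varphi\|_t\le3V$ for $s\le t\le\infty$. Moreover,
\[
\|\hat\varphi\|_3\le e^{-cn}V,\qquad\|\hat\varphi\|_4\le e^{-cn}V .
\]
\end{proposition}

\begin{proof}
Let $u=\overline{\hat\varphi}\,|\hat\varphi|^{s-2}$ and $I=\|\hat\varphi\|_s^s=\int\varphi\hat u$. Since $\|\hat\varphi\|_\infty\le V$, we have $\|u\|_2^2\le V^{s-2}I$. Apply \eqref{eq:holder} with $t=2$, and Lemma \ref{lem:TT} with $N=1$ and the conjugate exponent $p=s'$, for which $\kappa=2$. This gives
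\[
I^2\le3V^{s-1}I+2VI^{2/s'}.
\]
So $I\le6V^{s-1}$ or $I^{2/s}\le4V$, and in both cases $\|\hat\varphi\|_s\le3V$. The first claim follows by interpolation with $L^\infty$.

Now let $u=\overline{\hat\varphi}\,|\hat\varphi|^2$. Then $\|\hat\varphi\|_4^4=\int\varphi\hat u$, and both $\|u\|_{4/3}=\|\hat\varphi\|_4^3$ and $\|u\|_1=\|\hat\varphi\|_3^3$ are at most $(3V)^3$. Apply \eqref{eq:holder} with $t=4$, then Lemma \ref{lem:TT} to $u*u$ with $N=2$ and $p=1$, and finally \eqref{eq:babenko}:
\[
\|\hat\varphi\|_4^{16}\le V^3\big(6\|\hat u\|_4^4+4\cdot2^{-n/2}\|u\|_1^4\big)\le10\,(16/27)^{n/2}\,V^3(3V)^{12}.
\]
This is the bound in $L^4$. The bound in $L^3$ follows from $\|\hat\varphi\|_3\le\|\hat\varphi\|_{5/2}^{5/9}\|\hat\varphi\|_4^{4/9}$.
\end{proof}

\begin{corollary}\label{cor:bilinear}
If $\varphi$ and $\psi$ are $V$-bounded and $b$ is a real number with $|b|\ge1$, then
\[
\Big|\iint\varphi(x)\psi(y)\,\e(bB_0(x,y))\,dx\,dy\Big|\le e^{-cn}|b|^{-n/10}V^2 .
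\]
\end{corollary}

\begin{proof}
The integral equals $\int\psi(y)\hat\varphi(-bJy)\,dy$. Define $u$ by $\hat u(y)=\hat\varphi(-bJy)^2$. Then $\|u\|_1\le V^2$ and $\|u\|_2^2=|b|^{-n}\|\hat\varphi\|_4^4$. Apply \eqref{eq:holder} with $t=4$, and Lemma \ref{lem:TT} with $p=1$ and $2|b|\le N\le3|b|$. By Proposition \ref{prop:norms}, the fourth power of the integral has modulus at most
\[
V^7\big(9|b|^{1-n}e^{-4cn}+2(2|b|)^{1-n/2}\big).
\]
This proves the claim with a smaller $c$.
\end{proof}

\section{Linearly independent tuples}\label{sec:indep}

For vectors of coefficients, denoted by $a$ or $b$, the symbol $|\cdot|$ is the sup norm. At most $(3j)^l$ vectors $b\in\Z^l$ have $|b|=j\geq 1$, so
\begin{equation}\label{eq:sum}
\sum_{b\in\Z^l\setminus\{0\}}|b|^{-\alpha}\le2\cdot3^l\qquad(\alpha\ge l+2).
\end{equation}

\begin{lemma}\label{lem:sigma}
Let $1\le k\le c\sqrt\rho$ and $V\ge1$. Let $f_1,\dots,f_k\in C_c^\infty(W)$ satisfy $0\le f_i\le1$ and $m(f_i)<V$. Then
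\[
\Big|\sigma_k(f_1\otimes\dots\otimes f_k)-\prod_{i=1}^km(f_i)\Big|\le e^{-cn}V^k .
\]
\end{lemma}

\begin{proof}
For large $M$, the functions $\varphi_i=f_iw_M$ are $V$-bounded. Expand the kernels $K_M(B(x_i,x_j))$ in \eqref{eq:fejer}. We obtain a combination, with coefficients in $[0,1]$, of the integrals
\[
\int_{W^k}\prod_i\varphi_i(x_i)\,\e\Big(\sum_{i<j}b_{ij}B(x_i,x_j)\Big)dX\qquad(b_{ij}\in\Z).
\]
The term $b=0$ has coefficient $1$ and tends to $\prod m(f_i)$.

For $b\ne0$, choose $i<j$ with $|b_{ij}|=|b|$ and fix the other variables. The remaining phase is $\gamma b_{ij}B_0(x_i,x_j)$ plus affine functions of $x_i$ and of $x_j$, which we absorb into $\varphi_i$ and $\varphi_j$. By Corollary \ref{cor:bilinear}, the integral has modulus at most $e^{-c_0n}|b|^{-n/10}V^k$ for an absolute $c_0>0$. By \eqref{eq:sum}, these terms add up to at most $2\cdot3^{k^2}e^{-c_0n}V^k$. This suffices when $c$ is small, since $k^2\le c^2n$.
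\end{proof}

\begin{proposition}\label{prop:indep}
Let $1\le k\le c\sqrt\rho$ and $V\ge1$. For all Borel sets $E_1,\dots,E_k\subseteq W$ with $m(E_i)\le V$,
\[
\Big|\mu_k(E_1\times\dots\times E_k)-\prod_{i=1}^km(E_i)\Big|\le e^{-c\rho}V^k .
\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume that the $E_i$ are bounded. Then $\one_{E_i}$ is the limit $m$-almost everywhere of smooth functions $0\le f_i\le1$, supported in a fixed ball, with $m(f_i)<2V$. By Lemma \ref{lem:sigma} and \eqref{eq:musigma},
\[
\Big|\mu_k(f_1\otimes\dots\otimes f_k)-\prod m(f_i)\Big|\le\big(e^{-cn}+2^{1-\rho/4}\big)(2V)^k .
\]
The measure $\mu_k$ is finite on bounded sets. It gives no mass to the tuples with a coordinate in a given $m$-null set. So dominated convergence applies, and the factor $2^k$ is absorbed by decreasing $c$.
\end{proof}

\section{Tuples with one linear relation}\label{sec:dep}

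Let $a=(a_0,\dots,a_r)\in\Z^{r+1}$ be primitive, with $|a_0|\ge|a_1|\ge\dots\ge|a_r|$. A basis of the lattice $\{z\in\Z^{r+1}:a\cdot z=0\}$ parametrizes the solutions of
\begin{equation}\label{eq:relation}
a_0x_0+\dots+a_rx_r=0\qquad(x_i\in W)
\end{equation}
by $Y=(y_1,\dots,y_r)\in W^r$, each $x_i$ being an integral combination of the $y_j$. The solutions in $L^{r+1}$ of rank $r$ correspond to the linearly independent $Y\in L^r$. The $r\times r$ matrix which expresses $x_1,\dots,x_r$ in terms of $Y$ has determinant $\pm a_0$. Hence
\begin{equation}\label{eq:dY}
dY=|a_0|^{-n}dx_1\cdots dx_r .
\end{equation}

\subsection{Two bounds for an oscillatory integral}

In this subsection we assume $r\ge2$ and $a_2\ne0$. Let $P$ be the set of pairs $(i,j)$ with $1\le i<j\le r$, from which we remove $(1,2)$ in the orthogonal case. Let $\varphi\ge0$ be $V$-bounded. In the orthogonal case, we also assume that $\varphi$ is supported in the ball of radius $R=2e^n$. For $b\in\R^P$, put
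\[
I_b=\int_{W^r}\prod_{i=0}^r\varphi(x_i)\ \e\Big(\sum_{(i,j)\in P}b_{ij}B_0(x_i,x_j)\Big)dY .
\]

\begin{lemma}\label{lem:small}
For all $b$, we have $|I_b|\le e^{-cn}|a|^{-n/3}V^{r+1}$.
\end{lemma}

\begin{proof}
We have $|I_b|\le I_0$. By \eqref{eq:dY} and Fourier inversion applied to $\varphi(x_0)$,
\begin{equation}\label{eq:I0}
I_0=\int_W\prod_{i=0}^r\hat\varphi(a_i\xi)\,d\xi\le|a_0a_1a_2|^{-n/3}\,\|\hat\varphi\|_3^3\,\|\hat\varphi\|_\infty^{r-2}.
\end{equation}
We conclude by Proposition \ref{prop:norms}.
\end{proof}

This bound does not decay with $b$. The next one does, at the price of a large constant.

\begin{lemma}\label{lem:decay}
If $|b|\ge1$, then $|I_b|\le C^n|b|^{-n/4}V^{r+1}$.
\end{lemma}

\begin{proof}[Proof in the symplectic case]
Here $\varphi\le1$, so $\|\varphi\|_2^2\le V$. Choose $i<j$ with $|b_{ij}|=|b|$, and fix the $x_\nu$ with $\nu\notin\{0,i,j\}$. Integration over these variables costs a factor $V^{r-2}$. Up to a factor of modulus $1$, what remains is
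\begin{equation}\label{eq:three}
|a_0|^{-n}\iint\varphi_0(a_ix+a_jy)\,\varphi_i(x)\varphi_j(y)\,\e(b_{ij}B_0(x,y))\,dx\,dy,
\end{equation}
where $|\varphi_i|=|\varphi_j|=\varphi$, $|\varphi_0|\le1$ and $\|\varphi_0\|_2^2\le|a_0|^nV$.

If $a_j=0$, Plancherel's theorem bounds \eqref{eq:three} by $|b|^{-n/2}V$. Otherwise $a_ia_j\ne0$, and we use the twisted convolution
\[
(F*_\lambda H)(z)=\int F(x)H(z-x)\,\e(\lambda B_0(x,z))\,dx .
\]
It satisfies $\|F*_\lambda H\|_2\le|2\lambda|^{-n/4}\|F\|_2\|H\|_2$. The case $\lambda=\pm\frac12$ is in \cite[Section~1.3]{Fol}, and the general case follows by dilation. Take $F=\varphi_i(\cdot/a_i)$, $H=\varphi_j(\cdot/a_j)$ and $\lambda=b_{ij}/a_ia_j$. Then \eqref{eq:three} equals $|a_0a_ia_j|^{-n}\int\varphi_0\,(F*_\lambda H)$, and its modulus is at most
\[
|a_0a_ia_j|^{-n/2}|2\lambda|^{-n/4}V^{3/2}\le|b|^{-n/4}V^{3/2}.\qedhere
\]
\end{proof}

In the orthogonal case, $\|\varphi\|_2$ is not bounded uniformly in $M$. We therefore split $\varphi$ according to the size of $\hat\varphi$, in the spirit of Green's transference argument \cite{Gre}.

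\begin{proof}[Proof in the orthogonal case]
Extend $b$ by zero to a symmetric matrix indexed by $\{0,\dots,r\}$. There are distinct indices $i,j,l\ge1$, with $l\in\{1,2\}$ and $j\ge3$, such that
\[
\beta=b_{ij}-b_{il}\,a_j/a_l\quad\text{satisfies}\quad|\beta|\ge|b|/2 .
\]
Indeed, if $|b_{ij}|\ge|b|/2$ for some $i\le2<j$, take $\{i,l\}=\{1,2\}$, so that $b_{il}=0$. Otherwise $|b_{ij}|=|b|$ for some $i,j\ge3$. Then take $l=2$, and use $|b_{i2}|<|b|/2$ and $|a_j|\le|a_2|$.

Let $S=\{0,1,2,i,j\}$ and $S'=\{0,i,j,l\}\subseteq S$. Fix the $x_\nu$ with $\nu\notin S$. The relation \eqref{eq:relation} becomes $\sum_{\nu\in S}a_\nu x_\nu=z$ for a fixed $z\in W$, and it determines $x_0$. Define a function on $W^S$ by
\[
\Psi=\e\Big(\sum_{\nu<\nu'\text{ in }S}b_{\nu\nu'}B_0(x_\nu,x_{\nu'})\Big)\exp\Big(-\pi R^{-2}\sum_{\nu\in S}|x_\nu|^2\Big).
\]
For a family $\psi=(\psi_\nu)_{\nu\in S}$ of Schwartz functions, put
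\[
\Omega(\psi)=|a_0|^{-n}\int\Psi\prod_{\nu\in S}\psi_\nu(x_\nu)\prod_{\nu\in S\setminus\{0\}}dx_\nu .
\]
The integral over the remaining variables has modulus $e^{\pi|S|}|\Omega((\varphi_\nu))|$, where $\varphi_\nu(x)$ is the product of $\varphi(x)\exp(\pi R^{-2}|x|^2-\pi)$ with a character of $W$. By the support condition, each $\varphi_\nu$ is $V$-bounded. It suffices to show that
\begin{equation}\label{eq:goal}
|\Omega((\varphi_\nu))|\le C^n|b|^{-n/4}V^{|S|}.
\end{equation}

We first claim that
\begin{equation}\label{eq:L2}
|\Omega(\psi)|\le|\beta|^{-n/2}\prod_{\nu\in S'}\|\psi_\nu\|_2\prod_{\nu\in S\setminus S'}\|\psi_\nu\|_1 .
\end{equation}
Fix the variable indexed by $S\setminus S'$, if there is one, and replace the variable $x_l$ by $y=a_0x_0+a_ix_i$. The measure becomes $|a_0a_l|^{-n}dy\,dx_i\,dx_j$. Now $x_0$ is a function of $(y,x_i)$, and $x_l+(a_j/a_l)x_j$ is a function of $y$. So the integrand has the form $F_y(x_i)H_y(x_j)\,\e(\beta B_0(x_i,x_j))$, with
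\[
|F_y(x_i)|\le|\psi_0(x_0)\psi_i(x_i)|,\qquad|H_y(x_j)|\le|\psi_l(x_l)\psi_j(x_j)| .
\]
By Plancherel's theorem, the integral over $(x_i,x_j)$ has modulus at most $|\beta|^{-n/2}\|F_y\|_2\|H_y\|_2$. Moreover,
\[
\int\|F_y\|_2^2\,dy\le|a_0|^n\|\psi_0\|_2^2\|\psi_i\|_2^2,\qquad\int\|H_y\|_2^2\,dy\le|a_l|^n\|\psi_l\|_2^2\|\psi_j\|_2^2 .
\]
The Cauchy--Schwarz inequality in $y$ gives \eqref{eq:L2}.

Next, put $\Xi=5|b|R^2$. We claim that
\begin{equation}\label{eq:crude}
|\Omega(\psi)|\le\Xi^{5n/2}\prod_{\nu\le2}\|\hat\psi_\nu\|_3\prod_{\nu\in S,\ \nu>2}\|\hat\psi_\nu\|_\infty .
\end{equation}
If $\Psi$ is replaced by a character of $W^S$, the computation \eqref{eq:I0} gives this bound without the factor $\Xi^{5n/2}$. By Fourier inversion, it remains to check that $\|\hat\Psi\|_1\le\Xi^{5n/2}$. After an orthogonal change of variables, $\Psi$ is a product of at most $5n$ functions $\exp(-\pi\zeta t^2)$ of one variable, with $\operatorname{Re}\zeta=R^{-2}$ and $|\operatorname{Im}\zeta|\le4|b|$. The Fourier transform of such a function has $L^1$ norm $(|\zeta|/\operatorname{Re}\zeta)^{1/2}\le\Xi^{1/2}$. This proves \eqref{eq:crude}.

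Let $\tau=\Xi^{-18n}$. For $\nu\in S'$, choose $\chi_\nu\in C_c^\infty(W)$ with values in $[0,1]$, equal to $1$ where $|\hat\varphi_\nu|\ge2\tau V$ and to $0$ where $|\hat\varphi_\nu|\le\tau V$. Write $\varphi_\nu=\varphi_\nu'+\varphi_\nu''$ with $\widehat{\varphi_\nu'}=\chi_\nu\hat\varphi_\nu$. By Proposition \ref{prop:norms}, the Fourier transforms of both pieces have norm at most $3V$ in $L^3$ and in $L^\infty$. The same proposition, with the exponents $s$ and $5/2$, gives
\begin{gather*}
\|\varphi_\nu'\|_2^2\le(\tau V)^{2-s}(3V)^s\le27\,\Xi^{180}V^2,\\
\|\widehat{\varphi_\nu''}\|_\infty\le2\tau V,\qquad\|\widehat{\varphi_\nu''}\|_3\le(2\tau V)^{1/6}(3V)^{5/6}\le3\,\Xi^{-3n}V .
\end{gather*}
Expand $\Omega((\varphi_\nu))$ into $16$ terms. We apply \eqref{eq:L2} to the term containing no $\varphi_\nu''$, and \eqref{eq:crude} to the others. This yields
\[
|\Omega((\varphi_\nu))|\le C\big(\Xi^{360}(|b|/2)^{-n/2}+\Xi^{-n/2}\big)V^{|S|}.
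\]
Since $\Xi=20e^{2n}|b|$, we obtain \eqref{eq:goal} as soon as $n\ge1440$.
\end{proof}

\subsection{The expected number of dependent tuples}

\begin{definition}
A Borel set $A\subseteq W\setminus\{0\}$ is \emph{admissible} if $A=-A$ and $m(A)<\infty$, and if, in the orthogonal case, $A$ lies in the ball of radius $e^n$ centered at $0$.
\end{definition}

\begin{proposition}\label{prop:dep}
Let $1\le r\le c\sqrt\rho$ and $V\ge1$, and let $A$ be admissible with $m(A)\le V$. The expected number of tuples $(v_0,\dots,v_r)\in(L\cap A)^{r+1}$ of rank $r$, with $v_i\ne\pm v_j$ for $i\ne j$, is at most $e^{-cn}V^{r+1}$.
\end{proposition}

\begin{proof}
Approximate $\one_A$ almost everywhere for $m$ and apply Fatou's lemma. It then suffices to count the tuples of non-zero vectors with the weight $\prod f(v_i)$. Here $f\in C_c^\infty(W)$, $0\le f\le1$ and $m(f)<2V$, and in the orthogonal case $f$ is supported in the ball of radius $2e^n$. A factor $2^{r+1}$ is harmless, so we write $V$ for $2V$.

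Each tuple satisfies a relation \eqref{eq:relation} with $a$ primitive. At least two entries of $a$ are non-zero, and if there are exactly two, then $|a|\ge2$. Let $\Sigma(a)$ be the expected contribution of $a$. By \eqref{eq:sum}, it is enough to prove
\begin{equation}\label{eq:Sigma}
\Sigma(a)\le e^{-cn}|a|^{-n/5}V^{r+1}.
\end{equation}
We may order the entries of $a$ as above. With $F(Y)=\prod_{i=0}^rf(x_i)$, we have $\Sigma(a)\le\mu_r(F)\le2\sigma_r(F)$ by \eqref{eq:musigma}.

Suppose that $q'=Uq$, where $U$ is a non-singular integral $d\times d$ matrix, and let $D_F'$ be the density of the image of $F\,dY$ under $q'$. Then $D_F(T)=|\det U|\,D_F'(UT)$. Since $D'_F\ge0$ and $U\Z^d\subseteq\Z^d$,
\begin{equation}\label{eq:change}
\sigma_r(F)\le|\det U|\sum_{T\in\Z^d}D_F'(T)=|\det U|\lim_{M\to\infty}\int_{W^r}F(Y)\prod_\alpha K_M(q'_\alpha(Y))\,dY .
\end{equation}
One such map is $q'(Y)=q(x_1,\dots,x_r)$. For it, $U$ is conjugate to the symmetric or exterior square of an $r\times r$ matrix of determinant $\pm a_0$. So $0<|\det U|\le|a|^{r+1}$.

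Assume first that $a$ has exactly two non-zero entries. We use this $q'$, bound $f(x_0)$ by $1$, and apply \eqref{eq:dY} and Lemma \ref{lem:sigma}. This gives
\[
\Sigma(a)\le2|a|^{r+1-n}\sigma_r(f^{\otimes r})\le4|a|^{r+1-n}V^r,
\]
which implies \eqref{eq:Sigma} because $|a|\ge2$.

Assume now that $a_2\ne0$. In the orthogonal case, we modify $q'$ by replacing the coordinate $B(x_1,x_2)$ with $Q(x_0)$. The matrix $U$ remains integral. By \eqref{eq:relation}, its determinant is multiplied by $2a_1a_2/\eta a_0^2$. So in both cases $0<|\det U|\le2|a|^{r+1}$. For large $M$, the function $\varphi=fw_M$ is $V$-bounded. Expanding in \eqref{eq:change} the kernels indexed by $P$, we get
\[
\Sigma(a)\le4|a|^{r+1}\limsup_{M\to\infty}\sum_{b\in\Z^P}|I_{\gamma b}| .
\]
For $b=0$ we use Lemma \ref{lem:small}. For $b\ne0$ we take the geometric mean of Lemmas \ref{lem:small} and \ref{lem:decay} with weights $1-\theta$ and $\theta$. If the absolute constant $\theta\in(0,\frac14]$ is small enough, this gives
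\[
|I_{\gamma b}|\le e^{-c_0n}|a|^{-n/4}|b|^{-\theta n/4}V^{r+1}
\]
for an absolute $c_0>0$. By \eqref{eq:sum}, $\Sigma(a)\le12\cdot3^{r^2}e^{-c_0n}|a|^{r+1-n/4}V^{r+1}$. Since $r^2\le c^2n$, this implies \eqref{eq:Sigma} when $c$ is small.
\end{proof}

\section{The Poisson law and the central limit theorem}\label{sec:limit}

Let $A_1,\dots,A_h$ be disjoint admissible sets, with union $A$. Put
\[
N_j=\tfrac12\,\#(L\cap A_j),\qquad\lambda_j=\tfrac12m(A_j),\qquad V=\max(1,m(A)),
\]
and $\bN=(N_1,\dots,N_h)$. For $\bk\in\Z_{\ge0}^h$, we write $|\bk|=\sum k_j$ and $\binom{\bN}{\bk}=\prod\binom{N_j}{k_j}$. Let $\mathbf Z$ be a vector of independent Poisson variables of means $\lambda_j$, so that $\E\binom{\mathbf Z}{\bk}=\prod\lambda_j^{k_j}/k_j!$.

Let $\mathcal P$ be the set of pairs $\pm v$ in $L\cap A$, which is almost surely finite. Let $\mathcal E_K$ be the event that every subset of $\mathcal P$ with at most $K$ elements is linearly independent. We fix $c_1>0$ such that Propositions \ref{prop:indep} and \ref{prop:dep} hold with $c=c_1$. As in Schmidt's sieve \cite{Sch}, tuples of corank greater than one never need to be counted.

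\begin{lemma}\label{lem:moments}
Let $2\le2K\le c_1\sqrt\rho$. For all $\bk$ with $|\bk|\le K$, including $\bk=0$,
\[
\Big|\E\Big[\one_{\mathcal E_K}\binom{\bN}{\bk}\Big]-\E\binom{\mathbf Z}{\bk}\Big|\le3e^{-c_1\rho}(2V)^{2K}.
\]
\end{lemma}

\begin{proof}
Let $\mathsf I_\bk$ be the number of linearly independent subsets of $\mathcal P$ with $k_j$ elements in $A_j$ for each $j$. Each of them gives $2^{|\bk|}\prod k_j!$ independent tuples in $\prod A_j^{k_j}$. By Proposition \ref{prop:indep},
\[
\Big|\E\,\mathsf I_\bk-\E\binom{\mathbf Z}{\bk}\Big|\le e^{-c_1\rho}V^K .
\]
On $\mathcal E_K$ we have $\mathsf I_\bk=\binom{\bN}{\bk}$.

Let $\mathsf D_l$ be the number of subsets of $\mathcal P$ with $l$ elements and rank $l-1$. Outside $\mathcal E_K$, there is a dependent subset with at most $K$ elements. Given an independent set with at most $K$ elements, add the elements of this dependent subset one at a time, and stop when the set first becomes dependent. The result has $l\le2K$ elements and rank $l-1$. Hence $\mathsf I_\bk\le\sum_{l\le2K}2^l\mathsf D_l$ outside $\mathcal E_K$. By Proposition \ref{prop:dep}, this sum has expectation at most $2e^{-c_1\rho}(2V)^{2K}$.
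\end{proof}

The next lemma is a form of Bonferroni's inequalities.

\begin{lemma}\label{lem:bonf}
Let $\Phi\colon\Z_{\ge0}^h\to[-1,1]$. There are numbers $\Phi_\bk$ with $|\Phi_\bk|\le2^{|\bk|}$ such that, for all $\mathbf n\in\Z_{\ge0}^h$ and $K\ge1$,
\[
\Big|\Phi(\mathbf n)-\sum_{|\bk|<K}\Phi_\bk\binom{\mathbf n}{\bk}\Big|\le2^K\sum_{|\bk|=K}\binom{\mathbf n}{\bk}.
\]
\end{lemma}

\begin{proof}
Take a set with $N=|\mathbf n|$ elements, divided into classes of sizes $n_j$. Each subset has a type $\bk$, so we may regard $\Phi$ as a function of subsets. For $I$ of type $\bk$, put $\Phi_\bk=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\Phi(I')$. If $N<K$, the left side vanishes by M\"obius inversion.

Let $N\ge K$. In the sum over $|\bk|<K$, a subset $I'$ with $j<K$ elements has coefficient
\[
\sum_{i<K-j}(-1)^i\binom{N-j}{i}=\pm\binom{N-j-1}{K-j-1}.
\]
So the left side is at most $1+\sum_{j<K}\binom Nj\binom{N-j}{K-j}\le2^K\binom NK$, which is the right side.
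\end{proof}

\begin{theorem}\label{thm:poisson}
There are absolute constants $c,C>0$ with the following property. Let $L$ be a random lattice in the genus of a non-degenerate integral symmetric or alternating form, and define $\rho$ by \eqref{eq:rho}. Let $A_1,\dots,A_h$ be disjoint admissible sets with $\sum_jm(A_j)\le c\sqrt\rho$ and $h\le e^{c\sqrt\rho}$. Then
\[
d_{\mathrm{TV}}(\bN,\mathbf Z)\le Ce^{-c\sqrt\rho}.
\]
\end{theorem}

\begin{proof}
Bounded values of $\rho$ are covered by the constant $C$. Let $K=\lfloor c_1\sqrt\rho/2\rfloor$ and $\Phi\colon\Z_{\ge0}^h\to[-1,1]$. Apply Lemma \ref{lem:bonf} to $\mathbf Z$, and to $\bN$ on the event $\mathcal E_K$. Then compare the expectations by Lemma \ref{lem:moments}, whose case $\bk=0$ also bounds $1-\PP(\mathcal E_K)$. There are at most $(2h)^K$ multi-indices with $|\bk|\le K$, and $\sum_{|\bk|=K}\E\binom{\mathbf Z}{\bk}\le(V/2)^K/K!$. We obtain
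\[
|\E\,\Phi(\bN)-\E\,\Phi(\mathbf Z)|\le6e^{-c_1\rho}(16hV^2)^K+\frac{2V^K}{K!}.
\]
If $c$ is small and $\rho$ is large, then $(16hV^2)^K\le e^{c_1\rho/2}$ and $V^K/K!\le(eV/K)^K\le e^{-K}$.
\end{proof}

\begin{theorem}\label{thm:clt}
Fix $h$ and consider a sequence of genera with $\rho\to\infty$. For each of them, let $A_1,\dots,A_h$ be disjoint admissible sets, with $m(A_j)\to\infty$ and $\log m(A_j)=o(\rho)$. Then the variables $(N_j-\lambda_j)/\sqrt{\lambda_j}$ converge jointly in law to independent standard Gaussian variables.
\end{theorem}

\begin{proof}
Fix $t\in\R^h$ and an even integer $K$. Put $Y=\sum_jt_j(N_j-\lambda_j)/\sqrt{\lambda_j}$, and let $Y_\infty$ be a centered Gaussian variable of variance $\sum t_j^2$. For $l\le K$, the power $Y^l$ is a combination of the $\binom{\bN}{\bk}$ with $|\bk|\le K$, with coefficients $O_{t,K}(V^K)$. Since $V=e^{o(\rho)}$, Lemma \ref{lem:moments} shows that $\E[\one_{\mathcal E_K}Y^l]$ differs by $o(1)$ from the same moment formed with $\mathbf Z$. The latter tends to $\E\,Y_\infty^l$. Moreover $\PP(\mathcal E_K)\to1$. Taylor's formula now gives
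\[
\limsup\big|\E\,e^{iY}-\E\,e^{iY_\infty}\big|\le2\,\E\,Y_\infty^K/K!,
\]
and the right side tends to $0$ as $K\to\infty$.
\end{proof}

\section{The group \texorpdfstring{$\G=\OO(n,\R)$}{G=O(n,R)}: positive definite genera}\label{sec:def}

Assume that $B$ is positive definite, and let $\min L$ be the least value of $B(v,v)$ on $L\setminus\{0\}$. The total mass of $m_t$ is the derivative of the volume of $\{Q\le t\}$. It equals $2\lambda(t)$, where
\[
\lambda(t)=\frac{(\eta\pi)^{n/2}\,t^{n/2-1}}{2\,\Gamma(n/2)\sqrt\Delta}.
\]

\begin{theorem}\label{thm:min}
For every positive definite genus and every integer $t\ge1$,
\[
\Big|\PP(\min L>\eta t)-\exp\Big(-\sum_{j=1}^t\lambda(j)\Big)\Big|\le Ce^{-c\sqrt\rho}.
\]
\end{theorem}

\begin{proof}
Let $c\le1$ be as in Theorem \ref{thm:poisson}, and let $t_0$ be the least integer with $m(\{Q\le t_0\})>c\sqrt\rho$. Since $\lambda$ is increasing, the volume of the ball $\{Q\le t_0-1\}$ is at most its $m$-measure, hence at most $\sqrt n$. So this ball has radius at most $\sqrt n$, and $\{Q\le t_0\}$ has radius at most $\sqrt{n+2}$.

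If $t<t_0$, we apply Theorem \ref{thm:poisson} to $\{0<Q\le t\}$. If $t\ge t_0$, we apply it to an admissible subset of $\{0<Q\le t_0\}$ of measure exactly $c\sqrt\rho$. This shows that both terms are $O(e^{-c\sqrt\rho/2})$.
\end{proof}

For unimodular lattices, this replaces the window of width $O(\log n)$ in \cite{Sar} by the exact profile, which has bounded width.

\begin{corollary}
Let $L$ be a random positive definite unimodular lattice of rank $n$, even ($\eta=2$) or odd ($\eta=1$). As $n\to\infty$, we have uniformly in $x\in\eta\Z$
\[
\PP(\min L>x)=\exp\Big(-\frac{e^{\pi e(x-x_n)}}{1-e^{-\eta\pi e}}\Big)+o(1),\qquad x_n=\frac{n-2+\log(4n/\pi\eta^2)}{2\pi e}.
\]
\end{corollary}

\begin{proof}
Let $t_n>0$ be the real solution of $\lambda(t_n)=1$. Stirling's formula gives $\eta t_n=x_n+o(1)$. Then $\lambda(t_n+y)=(1+y/t_n)^{n/2-1}$ tends to $e^{\eta\pi ey}$ locally uniformly in $y$. For large $n$ it is at most $e^y$ when $-t_n<y\le0$. So for bounded $x-x_n$, the claim follows from Theorem \ref{thm:min} by summing a geometric series. Uniformity follows from the monotonicity of both sides in $x$.
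\end{proof}

\section{The group \texorpdfstring{$\G=\Sp(2g,\R)$}{G=Sp(2g,R)}: polarized abelian varieties}\label{sec:sp}

In the symplectic case, write $n=2g$ and identify $W$ with $\mathbb C^g$. Then $W/L$ is a random abelian variety with a polarization of fixed type $(d_1,\dots,d_g)$, distributed according to the normalized Siegel volume. Here $\rho$ is twice the number of $d_i$ equal to $1$.

Let $\pm v_1,\pm v_2,\dots$ be the non-zero vectors of $L$, in order of increasing Euclidean length. Let $\mathcal V_j=\pi^g|v_j|^{2g}/g!$ be the volume of the ball of radius $|v_j|$. For a principal polarization, $\rho=2g$ and $|v_1|^2$ is the Buser--Sarnak invariant \cite{BS}.

\begin{theorem}\label{thm:sp}
As $\rho\to\infty$, the sequence $(\mathcal V_j)_{j\ge1}$ converges in law to a Poisson process of intensity $\frac12$ on $[0,\infty)$. In particular, for all $y\in\R$,
\begin{equation}\label{eq:gumbel}
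\PP\Big(\pi e\,|v_1|^2>g+\tfrac12\log(8\pi g)+y\Big)\longrightarrow\exp(-e^y).
\end{equation}
\end{theorem}

\begin{proof}
For the first claim, apply Theorem \ref{thm:poisson} to concentric spherical shells of fixed volumes. By Stirling's formula, the volume of the ball $\{\pi e|x|^2\le g+\frac12\log(8\pi g)+y\}$ tends to $2e^y$. This gives \eqref{eq:gumbel}.
\end{proof}

\section{The group \texorpdfstring{$\G=\OO(g,g)$}{G=O(g,g)}: Narain lattices}\label{sec:narain}

Let $\Lambda$ be the even unimodular lattice of signature $(g,g)$. Then $W=\R^g\oplus\R^g$ and $Q(x)=\frac12(|x_+|^2-|x_-|^2)$. The random lattice $L$ defines the ensemble of Narain theories of central charge $g$ studied in \cite{ACHT,MW}. A vector $v\in L$ is a primary field of dimension $|v|^2/2$ and spin $Q(v)$. With the notation of Section \ref{sec:sp}, the spectral gap is $|v_1|^2/2$.

\begin{theorem}
As $g\to\infty$, the conclusions of Theorem \ref{thm:sp} hold for a random Narain lattice.
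\end{theorem}

\begin{proof}
It suffices to show that a ball $\{|x|\le R\}$ of volume bounded away from $0$ and $\infty$ has $m$-measure asymptotic to its volume. For such a ball, $R^2\sim g/\pi e$.

Let $x$ be uniform in the ball, and let $D$ be the density of $Q(x)$. The ratio of the $m$-measure to the volume is $\sum_{t\in\Z}D(t)$. The pair $R^{-2}(|x_+|^2,|x_-|^2)$ has the Dirichlet law with parameters $(\frac g2,\frac g2,1)$, whose density is log-concave. So $D$ is log-concave, by Pr\'ekopa's theorem, and its variance is
\[
\frac{R^4}{4}\cdot\frac{g}{(g+1)(g+2)}\longrightarrow\infty .
\]
A log-concave density is bounded by the inverse of its standard deviation \cite[Lemma~5.5]{LV}. Since $D$ is even and unimodal, we get $|\sum_tD(t)-1|\le D(0)\to0$.
\end{proof}

\appendix

\section{The higher moments for symplectic lattices}\label{app:moments}

Let $L$ be a random lattice in $\Sp(2g,\R)/\Sp(2g,\Z)$. Holm and Kim \cite{HK} ask for explicit formulas for the moments of order $k\le g$ of the Siegel transform. This is exactly the range of Theorem \ref{thm:SW}, and the answer only requires writing out Weil's theorem.

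For each primitive sublattice of rank $r$ of $\Z^k$, choose an $r\times k$ matrix whose rows form a basis of it. Let $\mathcal C_{r,k}$ be the set of these matrices. For an alternating matrix $\beta\in\mathrm{Alt}_r(\Q)$, put $\nu(\beta)=[\Z^r+\beta\Z^r:\Z^r]$. We regard elements of $W^r$ as $n\times r$ matrices.

\begin{proposition}
Let $k\le g$, and let $F\ge0$ be a Schwartz function on $W^k$. Then
\[
\E\sum_{X\in L^k}F(X)=F(0)+\sum_{r=1}^k\ \sum_{H\in\mathcal C_{r,k}}\ \sum_{\beta\in\mathrm{Alt}_r(\Q)}\frac1{\nu(\beta)^g}\int_{W^r}F(YH)\,\e\Big(\sum_{i<j}\beta_{ij}B(y_i,y_j)\Big)dY .
\]
\end{proposition}

\begin{proof}
Every $X\in L^k$ of rank $r$ is uniquely of the form $YH$, with $H\in\mathcal C_{r,k}$ and $Y\in L^r$ linearly independent. We apply \eqref{eq:SW} to $Y\mapsto F(YH)$. Since $\Lambda$ is a sum of $g$ hyperbolic planes, $\mathcal G(\beta)$ is the $g$-th power of the mean of $\e(x^t\beta y)$ over $x,y\in\Z^r$. This mean is the density of the $y\in\Z^r$ with $\beta y\in\Z^r$, which is $\nu(\beta)^{-1}$.
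\end{proof}

For $k=2$ and $\beta_{12}=a/b$ in lowest terms, we have $\nu(\beta)=b^2$, and we recover the Fourier form of the second moment formula of \cite{HK}.

\section{On the hypotheses of Theorem \ref{thm:poisson}}\label{app:comments}

With the measure $m$ as defined here, $\rho$ cannot be replaced by $n$. The form $x_1^2+3(x_2^2+\dots+x_n^2)$ has $\rho=1$, and no lattice in its genus meets a quadric $Q=t$ with $t\equiv2\pmod3$.

The radius $e^n$ in the orthogonal case is used only in Lemma \ref{lem:decay}, and we do not know whether it can be removed. It is no restriction for the short vectors, whose length is of order $\sqrt n$. The order $\sqrt\rho$ comes from summing over the $O(k^2)$ entries of a Gram matrix in Lemma \ref{lem:series} and in \eqref{eq:sum}. We do not claim that it is optimal.

\end{document}
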